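\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem*{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\sigma_{\mathrm{ac}}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A first moment proof of AC spectrum]{A first moment proof of absolutely continuous spectrum for multi-type Galton Watson trees}
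\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Keller states that the Laplacian on a leafless multi-type Galton Watson tree keeps intervals of purely absolutely continuous spectrum if the offspring distribution is close to that of a tree of finite cone type. We give a short, self-contained proof. It uses one step of the Green function recursion, the Cauchy--Schwarz inequality and the independence of two siblings. Only first moments appear, so the theorem extends to the endpoint $p=1$ of its moment condition.
\end{abstract}

\maketitle

\section{Introduction and main result}

Klein \cite{Kl} discovered that the absolutely continuous spectrum of a regular tree survives a weak random potential. This has since been reproved and extended in several ways, see \cite{ASW,DS,FHS,JL,KLW2}. Keller \cite{Ke2} established a counterpart in which the tree itself is random, namely a multi-type Galton Watson tree close in law to a tree of finite cone type. The purpose of this note is to give a simple proof of his theorem.

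The original argument follows the geometric method of Froese, Hasler and Spitzer \cite{FHS} and bounds a moment of order $p>1$ of a hyperbolic distance between Green functions. It expands the recursion over two generations and averages over permutations of the vertices. It then applies the uniform contraction estimate of Keller, Lenz and Warzel \cite[Proposition~2]{KLW2}, which carries most of the difficulty, and the Perron--Frobenius theorem.

Simpler arguments are known when there is only one vertex type. Arras and Bordenave \cite{AB} streamlined the contraction estimate for Galton Watson trees, using moments of order $p\geq2$. For the Anderson model on a regular tree, Drogin and Smart \cite[Section~4]{DS} replaced contraction by three steps: they bound the variance of the hyperbolic distance, deduce from strict convexity that the Green function is concentrated, and locate it by the fixed point equation. Jak\v{s}i\'c and Last \cite{JL} shortened this scheme, and obtain purity from a structure theorem for absolutely continuous single site distributions. All three works use identically distributed siblings and at least second moments. Neither is available in the generality of \cite{Ke2}.

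Our proof shares with \cite{DS,JL} the plan of combining concentration with the fixed point equation. The new point is a choice of variable for which the whole argument becomes a triangle inequality in $L^1$. It needs no contraction estimate, second expansion step, tail bound or Perron--Frobenius vector, and several vertex types cause no extra work.

Trees with leaves, which arise in quantum percolation, are not treated here. For the presence and the absence of absolutely continuous spectrum on such trees we refer to \cite{AB,B} and \cite{BO}, respectively.

\subsection{The model}

We use the setting of \cite{Ke2}. On a locally finite tree $T$ with root $o$, the Laplacian
\[
\Delta(T)\varphi(x)=\sum_{y\sim x}(\varphi(x)-\varphi(y))
\]
is selfadjoint on its maximal domain in $\ell^2(T)$, and the finitely supported functions form a core, see \cite{W}. We write $S_x$ for the set of forward neighbors of $x$ and $T_x$ for the forward tree rooted at $x$.

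Fix a finite set $\A$ of labels. A branching process $b$ prescribes for each $j\in\A$ a probability distribution $\PP^{(b)}_j(s)$ on the configurations $s\in\N_0^{\A}$. Every vertex of label $j$ independently draws a configuration $s$ from this distribution and receives $s(k)$ forward neighbors of label $k$. Their total number is $\|s\|=\sum_k s(k)$. Starting from a root of label $j$, this produces a random tree $\theta_j$, whose law and expectation we denote by $\PP_j$ and $\EE_j$. The label of a vertex $x$ is $a(x)$. For $\theta=(\theta_j)_{j\in\A}$ with independent components we put $\Delta(\theta)=\bigoplus_j\Delta(\theta_j)$. Leaves are excluded throughout:
\begin{itemize}
\item[(F)] $\PP^{(b)}_j(0)=0$ for all $j\in\A$, so that almost surely $S_x\neq\emptyset$ for all $x$.
\end{itemize}
For $p\geq1$, the class $\W_p$ consists of the processes with (F) for which $\sum_s\PP_j^{(b)}(s)\|s\|^p<\infty$ for all $j$. It carries the metric
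\[
d_p(b,b')=\max_{j\in\A}\sum_{s}\big|\PP_j^{(b)}(s)-\PP_j^{(b')}(s)\big|\,\|s\|^p .
\]

Let $M=(M_{j,k})_{j,k\in\A}$ be a matrix of positive integers, with $M\geq2$ if $|\A|=1$. Let $b_M$ be the deterministic process in which a vertex of label $j$ always draws the row $M_j$. Its realization $\T=(\T_j)_{j\in\A}$ consists of \emph{trees of finite cone type}.

\subsection{Main result}

We write $\ac$ and $\sigma_{\mathrm{sing}}$ for the absolutely continuous and the singular spectrum.

\begin{Thm}
There is a finite set $\Sigma_0\subset\R$ with the following property. For every compact $I\subseteq\ac(\Delta(\T))\setminus\Sigma_0$ one can find $\delta=\delta(I)>0$ such that, whenever $p\geq1$ and $b\in\W_p$ satisfies $d_p(b,b_M)<\delta$, almost surely
\[
I\subseteq\ac(\Delta(\theta))\qquad\text{and}\qquad I\cap\sigma_{\mathrm{sing}}(\Delta(\theta))=\emptyset .
\]
\end{Thm}

The proof identifies $\ac(\Delta(\T))\setminus\Sigma_0$ as the set $\Sigma$ of those $E\in\R$ for which the system
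\begin{equation}\label{e:fix}
-\frac1{\xi_j}=E-1+\sum_{k\in\A}M_{j,k}(\xi_k-1),\qquad j\in\A,
\end{equation}
has a solution $\xi\in\h^{\A}$, where $\h$ is the open upper half plane. For a single label and $M=K$ this is a quadratic equation, and an offspring number $N$ gives $d_1(b,b_M)\leq(2K+1)\,\EE|N-K|$. Hence we have the following special case.

\begin{Cor}
Let $K\geq2$ be an integer and let $I\subset(K+1-2\sqrt K,K+1+2\sqrt K)$ be compact. If $\EE|N-K|$ is small enough, then the Laplacian on the Galton Watson tree with offspring number $N\geq1$ almost surely has purely absolutely continuous spectrum in $I$.
\end{Cor}

\begin{Remark}
(a) The main theorem of \cite{Ke2} is the case $p>1$, with $\delta$ allowed to depend on $p$. Since $\W_p\subseteq\W_1$ and $d_1\leq d_p$, it suffices to treat $p=1$, and we assume $b\in\W_1$ from now on.

(b) No energies are lost. At every energy admitted in \cite{Ke2}, the truncated Green functions of $\T$ have boundary values in $\h$. These solve \eqref{e:fix}, so the energy belongs to $\Sigma$.
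\end{Remark}

\subsection{Outline of the proof}

Fix $E_0\in\Sigma$ and a solution $\xi$ of \eqref{e:fix} at $E_0$. For $z$ near $E_0$ we compare the random truncated Green functions $\Gm_x(z)$ with the constants $\xi_{a(x)}$ by means of
\begin{equation}\label{e:def}
u_x=\frac{\Gm_x-\xi_{a(x)}}{\Im\Gm_x}\qquad\text{and}\qquad
\gm_x=\frac{|\Gm_x-\xi_{a(x)}|^2}{\Im\Gm_x\,\Im\xi_{a(x)}} .
\end{equation}
The second quantity is the hyperbolic distance function of \cite{FHS,Ke2,KLW2}. Our aim is to bound $m=\max_j\EE_j(\gm_o)$ when $\eps=|z-E_0|+d_1(b,b_M)$ is small.

Suppose the root branches as in $\T$. The recursion then produces a number $U$ which is essentially a weighted mean of the $u_y$, $y\in S_o$. Up to a small error, $\gm_o$ is at most an average of the $\gm_y$ minus a multiple of the weighted variance of the $u_y$. For the label attaining $m$, this variance must therefore have small expectation, so each $u_y$ is close to $U$ in $L^1$. Two independent random variables that are close to each other are close to a constant. Since $u_o$ has the same law as one of the $u_y$, it is close to $U$ as well. On the other hand, $\gm_o\leq C|u_o-U|$ holds pointwise. Together this gives
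\[
m\leq C\sqrt{\eps}\,(1+m).
\]
The resulting bound on the mean of $1/\Im\Gm_o$ is enough to exclude singular spectrum.

Section~\ref{s:pre} collects standard facts, Section~\ref{s:ineq} proves the bound on $m$, and Section~\ref{s:proof} draws the spectral conclusion.

\section{Preliminaries}\label{s:pre}

Throughout, $z\in\h$ and $\eta=\Im z$.

\subsection{Recursion formulas for the Green function}

Let $F(z)=\int(t-z)^{-1}d\mu(t)$ be the Borel transform of a probability measure $\mu$ on $\R$. Then $F(z)\in\h$ and $|F(z)|\leq1/\eta$. For almost every $E$ the limit $F(E+i0)$ exists and is finite and non-zero, and $\pi^{-1}\Im F(E+i0)$ is the density of the absolutely continuous part of $\mu$. See \cite[Appendix~B]{AW} for these classical facts.

The Green function of a selfadjoint operator $H$ at a vertex $x$ is $\langle\delta_x,(H-z)^{-1}\delta_x\rangle$, that is, the Borel transform of the spectral measure of $\delta_x$. On a rooted tree $T$ we need three such functions:
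\begin{itemize}
\item $G_x$ is the Green function of $\Delta(T)$ at $x$, and $\mu_x$ is the corresponding spectral measure.
\item $\Gm_x$ is the Green function of $\Delta(T_x)+\langle\delta_x,\cdot\rangle\delta_x$ at $x$. It depends only on $T_x$. For $x\neq o$, this operator is the compression of $\Delta(T)$ to $\ell^2(T_x)$.
\item $B_y$, for $y\in S_x$, is the Green function at $x$ of the compression of $\Delta(T)$ to $\ell^2(T\setminus T_y)$. We also set $B_o=1$.
\end{itemize}
The compressions are selfadjoint, since cutting an edge is a perturbation of finite rank. The Schur complement formula at $x$ gives the usual identities (compare \cite[Chapter~16]{AW})
\begin{gather}
-\frac1{\Gm_x}=z-1+\sum_{y\in S_x}(\Gm_y-1),\label{e:rec}\\
-\frac1{G_x}=-\frac1{\Gm_x}+B_x=-\frac1{B_y}+\Gm_y,\qquad y\in S_x.\label{e:full}
\end{gather}

\subsection{The unperturbed energies}

The next lemma is known from \cite{Ke1,KLW1}. We include the short argument.

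\begin{lemma}\label{l:Sigma}
The set $\Sigma_0:=\ov\Sigma\setminus\Sigma$ is finite, and $\ac(\Delta(\T))\setminus\Sigma_0\subseteq\Sigma$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is the projection to the $E$-axis of a set described by finitely many polynomial equations and inequalities in $(E,\Re\xi,\Im\xi)$. By the Tarski--Seidenberg theorem \cite[Chapter~2]{BCR}, such a projection is a finite union of points and intervals. So $\Sigma_0$ is finite.

On $\T$ the function $\Gm_x$ depends only on $a(x)$. For almost every $E$, all $\Gm_x$, $G_x$, $B_x$ have finite non-zero boundary values, and the numbers $\xi_{a(x)}=\Gm_x(E+i0)$ solve \eqref{e:fix}. In particular, $\Im\xi_j=|\xi_j|^2\sum_kM_{j,k}\Im\xi_k$. If $E\notin\Sigma$, then one $\xi_j$ is real, and hence all are. By \eqref{e:full} and induction from the root, all $B_x(E+i0)$ and $G_x(E+i0)$ are then real. Thus the absolutely continuous part of every $\mu_x$ is carried by $\Sigma$, which gives $\ac(\Delta(\T))\subseteq\ov\Sigma$.
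\end{proof}

\subsection{The branching property}

Conditioned on the first $n$ generations, the forward trees of the vertices $y$ of generation $n$ are independent, with laws $\PP_{a(y)}$. Call a vertex of label $j$ \emph{regular} if its configuration is $M_j$, and let $R$ be the event that the root is regular. If $f_x\geq0$ is a measurable function of the forward tree of $x$, then
\begin{equation}\label{e:rare}
\EE_j\Big(1_{R^c}\sum_{y\in S_o}f_y\Big)=\sum_{s\neq M_j}\PP^{(b)}_j(s)\sum_{k\in\A}s(k)\,\EE_k(f_o)\leq d_1(b,b_M)\max_{k\in\A}\EE_k(f_o).
\end{equation}
Taking $f=1$ and using (F), we get $\PP_j(R^c)\leq d_1(b,b_M)$.

\section{The main inequalities}\label{s:ineq}

In this section we fix $E_0\in\Sigma$ and a solution $\xi\in\h^\A$ of \eqref{e:fix} for $E=E_0$. We let $z=E_0+h\in\h$ with $|h|\leq1$. The letter $C$ stands for constants that depend only on $M$, $E_0$ and $\xi$.

Besides $u_x$ and $\gm_x$ from \eqref{e:def}, we use
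\[
v_x=\Im\Gm_x,\qquad
V_x=\frac{v_x}{|\Gm_x|^2}=\eta+\sum_{y\in S_x}v_y,\qquad
W_x=\frac{1+|\Gm_x|^2}{v_x}=\frac{1+|\Gm_x|^{-2}}{V_x}.
\]
The second expression for $V_x$ is the imaginary part of \eqref{e:rec}. We have
\begin{equation}\label{e:comp}
\gm_x+|u_x|\leq CW_x\qquad\text{and}\qquad \frac1{v_x}\leq W_x\leq C(1+\gm_x).
\end{equation}
Only the last inequality needs a comment. For $j=a(x)$ we have $|\Gm_x-\ov{\xi_j}|\geq\Im\xi_j$, and therefore $1+|\Gm_x|^2\leq C|\Gm_x-\ov{\xi_j}|^2=C(4+\gm_x)\,v_x\Im\xi_j$.

\subsection{The estimate at an arbitrary vertex}

As in \cite{Ke2}, a rough bound suffices at the vertices that are not regular, because they are rare. It also shows that the expectations we shall subtract later are finite.

\begin{lemma}[Rough estimate]\label{l:rough}
Let $C_0=5+2(|E_0|+2)^2$. Every vertex $x$ with $S_x\neq\emptyset$ satisfies
\[
W_x\leq C_0\sum_{y\in S_x}W_y .
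\]
If $d_1(b,b_M)\leq1/(2C_0)$, then $\EE_j(W_o)<\infty$ for all $j\in\A$.
\end{lemma}

\begin{proof}
By \eqref{e:rec} and the Cauchy--Schwarz inequality,
\[
W_x\leq\frac{1+2|z-1|^2+2\big|\sum_{y}(\Gm_y-1)\big|^2}{\sum_{y}v_y}
\leq\frac{1+2|z-1|^2}{\sum_y v_y}+2\sum_{y}\frac{|\Gm_y-1|^2}{v_y}\leq C_0\sum_{y}W_y ,
\]
where all sums run over $S_x$.

On $R$, the bounds $|\Gm_y|\leq1/\eta$ and $V_o\geq\eta$ together with \eqref{e:rec} show that $W_o\leq A$ for a deterministic $A=A(z)<\infty$. Since $C_0\geq1$, it follows for every $n\in\N$ that
\[
\min(W_o,n)\leq A+C_0\,1_{R^c}\sum_{y\in S_o}\min(W_y,n).
\]
By \eqref{e:rare}, the finite number $w_n=\max_j\EE_j(\min(W_o,n))$ satisfies $w_n\leq A+w_n/2$. So $w_n\leq2A$, and we let $n\to\infty$.
\end{proof}

\subsection{The estimates at a regular vertex}

The following lemma contains all the geometry we need. Part (a) is the convexity of the distance function with its remainder retained. For two points this remainder is displayed in \cite[Section~2]{DS}, and it is implicit in the one step expansions of \cite{Ke2,KLW1,KLW2}. Part (b) is a version, for the variable $u$, of the factorization by which the fixed point is identified in \cite[Section~4]{DS} and \cite{JL}.

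\begin{lemma}[One step estimates]\label{l:step}
Let $x$ be a regular vertex of label $j$, and set
\[
U_x=\frac1{V_x}\Big(h+\sum_{y\in S_x}v_yu_y\Big),\qquad \tau_j=\sum_{k\in\A}M_{j,k}\Im\xi_k .
\]
Then
\begin{itemize}
\item[(a)] $\displaystyle \tau_j\gm_x+\sum_{y\in S_x}v_y|u_y-U_x|^2\leq\sum_{y\in S_x}\gm_y\Im\xi_{a(y)}+C|h|W_x$,
\item[(b)] $\gm_x\leq C|u_x-U_x|$.
\end{itemize}
\end{lemma}

\begin{proof}
Subtracting \eqref{e:fix} from \eqref{e:rec} gives $(\Gm_x-\xi_j)/(\Gm_x\xi_j)=V_xU_x$. Since $V_x=v_x/|\Gm_x|^2$, this means
\begin{equation}\label{e:U}
U_x=\frac{\ov{\Gm_x}}{\xi_j}\,u_x .
\end{equation}

(a) The imaginary part of \eqref{e:fix} reads $\tau_j=\Im\xi_j/|\xi_j|^2$. So \eqref{e:U} yields
\[
V_x|U_x|^2=\frac{v_x|u_x|^2}{|\xi_j|^2}=\tau_j\gm_x
\qquad\text{and}\qquad
|U_x|=\frac{|\Gm_x|\,|\Gm_x-\xi_j|}{|\xi_j|\,v_x}\leq CW_x .
\]
Expanding the squares, we find
\begin{align*}
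\sum_{y\in S_x}v_y|u_y-U_x|^2
&=\sum_{y\in S_x}v_y|u_y|^2-2\Re\big(\ov{U_x}\,(V_xU_x-h)\big)+(V_x-\eta)|U_x|^2\\
&\leq\sum_{y\in S_x}v_y|u_y|^2-V_x|U_x|^2+2|h||U_x| .
\end{align*}
As $v_y|u_y|^2=\gm_y\Im\xi_{a(y)}$, this proves (a).

(b) Both $\xi_j$ and $\Gm_x$ lie in $\h$, so $|\xi_j-\ov{\Gm_x}|\geq|\xi_j-\Gm_x|$. Hence, by \eqref{e:U},
\[
|u_x-U_x|=\frac{|u_x|\,|\xi_j-\ov{\Gm_x}|}{|\xi_j|}\geq\frac{|\Gm_x-\xi_j|^2}{|\xi_j|\,v_x}=\frac{\Im\xi_j}{|\xi_j|}\,\gm_x .\qedhere
\]
\end{proof}

\subsection{The first moment bound}

\begin{prop}[First moment bound]\label{p:moment}
There is $\eps_0>0$, depending only on $M$, $E_0$ and $\xi$, such that
\[
\max_{j\in\A}\EE_j(\gm_o)\leq C\sqrt\eps
\]
for all $z\in\h$ and $b\in\W_1$ with $\eps:=|z-E_0|+d_1(b,b_M)\leq\eps_0$.
\end{prop}

\begin{proof}
Assume $\eps\leq1/(2C_0)$. By Lemma~\ref{l:rough} and \eqref{e:comp}, the number $m=\max_k\EE_k(\gm_o)$ is finite, $u_o$ is integrable, and $\EE_k(W_o)\leq C(1+m)$ for all $k$. Choose a label $j$ with $\EE_j(\gm_o)=m$, and note that $\PP_j(R)\geq1/2$. Lemma~\ref{l:rough}, \eqref{e:rare} and \eqref{e:comp} give $\EE_j(1_{R^c}\gm_o)\leq C\eps(1+m)$, that is,
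\begin{equation}\label{e:R}
m\leq\EE_j(1_R\,\gm_o)+C\eps(1+m).
\end{equation}
On $R$ we regard $S_o$ as a fixed labeled set and write $U=U_o$.

\emph{Step 1: The $u_y$, $y\in S_o$, are close to $U$.} We integrate Lemma~\ref{l:step}~(a) over $R$. By the branching property, the sum on its right hand side contributes at most $\tau_jm$. Using \eqref{e:R}, we obtain
\[
\EE_j\Big(1_R\sum_{y\in S_o}v_y|u_y-U|^2\Big)\leq\tau_j\big(m-\EE_j(1_R\,\gm_o)\big)+C\eps(1+m)\leq C\eps(1+m).
\]
By the Cauchy--Schwarz inequality and \eqref{e:comp}, every $y\in S_o$ therefore satisfies
\begin{equation}\label{e:L1}
\EE_j\big(1_R|u_y-U|\big)\leq\EE_j\big(1_R\,v_y|u_y-U|^2\big)^{1/2}\,\EE_j\big(1_R\,v_y^{-1}\big)^{1/2}\leq C\sqrt\eps\,(1+m).
\end{equation}

\emph{Step 2: $u_o$ is close to a constant.} Since $M_{j,j}\geq1$ and $\|M_j\|\geq2$, a regular root has a forward neighbor $y$ of label $j$ and a further forward neighbor $y'\neq y$. Let $c=\EE_j(u_{y'}\mid R)$. Conditioned on $R$, the variable $u_y$ is independent of $u_{y'}$, and its law is the unconditioned law of $u_o$. So Jensen's inequality in the variable $u_{y'}$, followed by \eqref{e:L1} for $y$ and $y'$, gives
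\begin{equation}\label{e:const}
\PP_j(R)\,\EE_j\big(|u_o-c|\big)=\EE_j\big(1_R|u_y-c|\big)\leq\EE_j\big(1_R|u_y-u_{y'}|\big)\leq C\sqrt\eps\,(1+m).
\end{equation}

\emph{Step 3: Conclusion.} By Lemma~\ref{l:step}~(b), \eqref{e:L1} and \eqref{e:const},
\[
\EE_j(1_R\,\gm_o)\leq C\,\EE_j\Big(1_R\big(|u_o-c|+|c-u_y|+|u_y-U|\big)\Big)\leq C\sqrt\eps\,(1+m).
\]
With \eqref{e:R} we arrive at $m\leq C\sqrt\eps\,(1+m)$. Choose $\eps_0\leq1/(2C_0)$ so that $C\sqrt{\eps_0}\leq1/2$ for this constant $C$. Then $m\leq2C\sqrt\eps$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

The limiting absorption principle used in \cite{Ke2} requires a moment of order $p>1$. The following deterministic criterion works with a first moment, and it treats all vertices at once. Criteria of this type, as well as the two-weight inequality in its proof, are familiar from the theory of rank one perturbations, see \cite{LT}.

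\begin{lemma}\label{l:crit}
Let $T$ be a locally finite rooted tree, $x\in T$, $y\in S_x$, and let $J$ be a bounded open interval. Put $\rho(E)=\Im\Gm_y(E+i0)$. If $\int_J\rho^{-1}dE<\infty$, then $\mu_x$ is equivalent to Lebesgue measure on $J$.
\end{lemma}

\begin{proof}
Taking imaginary parts in \eqref{e:full}, we get
\begin{equation}\label{e:GG}
\Im G_x\geq|G_x|^2\,\Im\Gm_y,\qquad\text{and hence}\qquad \Im G_x\,\Im\Gm_y\leq1 .
\end{equation}
Let $\nu$ be the measure with Borel transform $\Gm_y$, and let $L=(E-\eta,E+\eta)\subseteq J$ be an interval, of length $|L|=2\eta$. Since $\eta/((t-E)^2+\eta^2)\geq1/|L|$ for $t\in L$, the second inequality in \eqref{e:GG} at $z=E+i\eta$ gives $\mu_x(L)\,\nu(L)\leq|L|^2$. On the other hand, by the Cauchy--Schwarz inequality,
\[
|L|^2\leq\int_L\rho\,dE\int_L\rho^{-1}dE\leq\pi\,\nu(L)\int_L\rho^{-1}dE .
\]
Thus $\mu_x(L)\leq\pi\int_L\rho^{-1}dE$ for all open intervals $L\subseteq J$, and so for all open subsets of $J$. It follows that $\mu_x$ is absolutely continuous on $J$. By the first inequality in \eqref{e:GG}, its density is at least $\pi^{-1}|G_x(E+i0)|^2\rho(E)$, which is positive for almost every $E\in J$.
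\end{proof}

\begin{proof}[Proof of the theorem]
Let $\Sigma_0$ be the finite set of Lemma~\ref{l:Sigma}. By that lemma and Remark~(a), it suffices to consider a compact set $I\subseteq\Sigma$ and $p=1$.

Let $E_0\in I$, take $\eps_0$ from Proposition~\ref{p:moment}, and let $J=(E_0-\eps_0/2,E_0+\eps_0/2)$. Suppose $d_1(b,b_M)<\eps_0/2$. For each $E\in J$ the proposition applies to $z=E+i/n$ once $n$ is large. By Tonelli's theorem, Fatou's lemma and \eqref{e:comp}, we get for all $j\in\A$
\[
\EE_j\Big(\int_J\frac{dE}{\Im\Gm_o(E+i0)}\Big)\leq\int_J\liminf_{n\to\infty}\EE_j\Big(\frac1{\Im\Gm_o(E+i/n)}\Big)dE\leq C|J| .
\]
So the integral on the left is almost surely finite. By the branching property, the same is almost surely true with $\Gm_y$ in place of $\Gm_o$, simultaneously for the countably many vertices $y$ of $\theta$. By (F), Lemma~\ref{l:crit} then applies to every vertex $x$. Since the $\delta_x$ form an orthonormal basis, $\Delta(\theta)$ almost surely has no singular spectrum in $J$, and $J\subseteq\ac(\Delta(\theta))$.

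Finitely many such intervals $J$ cover $I$, and we let $\delta$ be the least of the corresponding numbers $\eps_0/2$. This proves the theorem. The case $b=b_M$ also shows $\Sigma\subseteq\ac(\Delta(\T))$, so that $\Sigma=\ac(\Delta(\T))\setminus\Sigma_0$, as announced.
\end{proof}

\end{document}
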